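\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{rem}[df]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sub}{sub}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\allowdisplaybreaks[1]

\begin{document}

\title{Convergence and instability of thresholding algorithms\\ for Willmore-type flows}
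\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishii, Kohsaka, Miyake and Sakakibara derived a thresholding algorithm for Willmore-type flows in $\R^N$ from a fourth order linear parabolic equation, and proved that one step of it is consistent with the flow. We show that its iteration is unstable: for a generic smooth initial set there is a sequence of time steps along which, at every positive time, the approximate sets fail to converge together with their perimeters. We then form a different threshold function from the same equation and prove that the resulting algorithm converges for every initial set of class $C^1$, as long as the flow remains smooth and embedded. The error is $O(h)$ in the time step $h$ if the initial boundary is of class $C^\beta$ with $\beta>4$. The proof also covers the algorithms based on two Gauss kernels, with error $O(h^{1/2})$.
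\end{abstract}

\section{Introduction}

In this paper we study the convergence of thresholding algorithms for the gradient flow of the Willmore-type energy
\[
\mathcal{E}_\lambda^N(\Gamma)=\int_\Gamma\Bigl(\frac12H^2-\frac23\sum_{i<j}\kappa_i\kappa_j+\lambda\Bigr)dS .
\]
Here $N\ge2$, $\lambda\in\R$, $\Gamma$ is the boundary of a compact set in $\R^N$, and $H$ is the sum of its principal curvatures $\kappa_i$, which are taken to be negative on spheres. Empty sums are zero. With the outward normal velocity $V$ and $|A|^2=\sum\kappa_i^2$, the flow reads
\begin{equation}\label{flow}
V=-\nabla_{L^2}\mathcal{E}_\lambda^N=-\Bigl(\Delta_\Gamma H+H|A|^2-\frac12H^3+2\sum_{i<j<k}\kappa_i\kappa_j\kappa_k-\lambda H\Bigr).
\end{equation}

For $N=2,3$ and $\lambda=0$ this is the Willmore flow; see Simonett \cite{Si} and Kuwert--Sch\"atzle \cite{KS} for classical solutions. Rough initial data were treated by Koch--Lamm \cite{KL}, LeCrone--Shao--Simonett \cite{LSS} and Chen--Hu--Nguyen \cite{CHN}. The convergence of a phase-field approximation in the smooth regime is due to Fei--Liu \cite{FL}.

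Our starting point is the work of Ishii--Kohsaka--Miyake--Sakakibara \cite{IKMS}. Given a compact set $\om_k$ and a time step $h>0$, they solve
\begin{equation}\label{pde}
u_t=-\Delta^2u+\lambda\Delta u\ \text{ in }\R^N\times(0,\infty),\qquad u(\cdot,0)=\chi_{\om_k},
\end{equation}
and set $\om_{k+1}=\{U\ge1/2\}$, where
\begin{equation}\label{old}
U=u(\cdot,(3a_0)^4h)-3u(\cdot,(2a_0)^4h)+3u(\cdot,a_0^4h),\qquad a_0^4=\frac{11}{18}.
\end{equation}
The approximate flow is $\om^h(t):=\om_k$ for $kh\le t<(k+1)h$. Their main result \cite[Theorems 4.10 and 4.11]{IKMS} concerns the first step. If $\p\om_0$ is of class $C^5$, then $\p\om_1$ arises from $\p\om_0$ by a normal displacement $hV$ with
\begin{equation}\label{onestep}
|V+\nabla_{L^2}\mathcal{E}_\lambda^N(\p\om_0)|\le Ch^{1/4}.
\end{equation}
They note that $h^{1/4}$ can be replaced by $h^{1/2}$ for $C^6$ boundaries. The convergence of $\om^h(t)$ is expected there but left open.

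The purpose of this paper is to address this question. We first explain why the threshold function has to be changed. For \eqref{old} and a generic smooth $\om_0$, there is a sequence $h_j\to0$ such that $\om^{h_j}(t)$ does not converge in $C^1$ for any $t>0$, nor even in $L^1$ with convergence of perimeters (Theorem \ref{thm:unstable}). The cause is the growth of waves of length comparable to $h^{1/4}$. Other choices of times and weights in \eqref{old} have the same linear instability (Lemma \ref{lem:nogo}).

We therefore keep the equation \eqref{pde}, evaluate its solution at the single time $\tau=a^4h$, and replace \eqref{old} by
\begin{gather}\label{new}
U=\frac{q\bigl(\sqrt\tau(\lambda/2-\Delta)\bigr)u(\cdot,\tau)}{q(\sqrt\tau\lambda/2)},\\
q(v)=5+9bv+4bv^3,\qquad b=\frac{2\Gamma(3/4)}{\Gamma(1/4)}=0.67\ldots,\qquad a^4=\frac{10+12b^2}{5+12b^2}.\notag
\end{gather}
For smooth boundaries the error in \eqref{onestep} then becomes $O(h)$ (Theorem \ref{thm:exp}). Our main result, Theorem \ref{thm:main} with Corollary \ref{cor:main}, states that this algorithm converges for all $N\ge2$, all $\lambda\in\R$ and all initial sets of class $C^1$. The convergence holds up to the first time $T_*$ at which the flow ceases to be smooth and embedded. If $\p\om_0$ is of class $C^\beta$ with $\beta>4$, in particular under the hypothesis of \cite{IKMS}, the Hausdorff distance $d_{\mathcal H}$ to the flow satisfies
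\[
\sup_{0\le t\le T}d_{\mathcal H}(\p\om^h(t),\p\om(t))\le Ch\qquad(T<T_*).
\]
We make no claim beyond $T_*$. For \eqref{old}, we do not decide whether the sets converge in $L^1$ or in the Hausdorff distance without their perimeters converging.

Thresholding algorithms go back to Bence--Merriman--Osher \cite{BMO}. For the mean curvature flow, convergence was proved through the comparison principle by Evans \cite{Ev} and Barles--Georgelin \cite{BG}. Esedo\=glu--Otto \cite{EO} found a Lyapunov functional, from which Laux--Otto \cite{LO} obtained a conditional convergence theorem. Closest in spirit to our proof is Swartz--Yip \cite{SY}, who treat the smooth mean curvature flow for a short time without a comparison principle, by bounding the curvatures of the iterates. For the Willmore flow, algorithms based on convolutions at two scales were introduced by Grzhibovskis--Heintz \cite{GH} and Esedo\=glu--Ruuth--Tsai \cite{ERT}, who studied their consistency; an energy-stable variant is given by Hu--Lin--Wang--Wang \cite{HLWW}. We know of no earlier convergence theorem for a thresholding approximation of the Willmore flow. Our weighted norms are discrete analogues of those used for rough data in \cite{KL,CHN}.

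The paper is organized as follows. Section 2 introduces a class of kernels and a Schauder estimate for the linearized algorithm. In section 3 we expand one step of the algorithm for graphs. Section 4 contains the convergence theorem, and section 5 the instability of \eqref{old}. Two proofs are postponed to the appendices.

\section{Preliminaries}

We set $n=N-1$ and $\e=h^{1/4}$, and write $\bx=(x,x_N)\in\R^n\times\R$. The open ball of radius $r$ about $0\in\R^n$ is $B_r$, and $Z_r:=B_r\times(-r,r)$. The subgraph of $f$ is $\sub f:=\{x_N\le f(x)\}$. A \emph{$C^\beta$ domain} is a nonempty compact set which near each boundary point is, in suitable Cartesian coordinates, the subgraph of a $C^\beta$ function.

\subsection{Kernels}

By a \emph{kernel} we mean a family $K^\mu$, $|\mu|\le\mu_0$, of radial functions on $\R^N$ with $\int K^\mu=1$. We require that it be smooth in $(\mu,\bx)$, and that it and all its derivatives be $O(e^{-m|\bx|})$ for every $m$, uniformly in $\mu$. The associated algorithm is $\om_{k+1}=\cT_h\om_k$, where
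\[
\cT_hE:=\{K_h*\chi_E\ge1/2\},\qquad K_h(\bx):=\e^{-N}K^{\mu}(\bx/\e),\qquad\mu=\lambda\e^2 .
\]
Both the algorithm and \eqref{flow} are invariant under the \emph{dilations}
\[
(\bx,t,h,\lambda)\mapsto(\rho\bx,\rho^4t,\rho^4h,\rho^{-2}\lambda).
\]
We may thus assume $|\lambda|\le1$, and all constants below are uniform in such $\lambda$. The time step is always assumed to be small. Set
\[
I(r):=\int_{\R^n}\int_0^rK^0(z,z_N)\,dz_Ndz,\qquad p^\mu(z):=\frac{K^\mu(z,0)}{\int_{\R^n}K^\mu(z',0)\,dz'},\qquad p:=p^0 .
\]
With $\hat p(\xi)=\int p(z)e^{-i\xi\cdot z}dz$ and $\nu\in\{2,4\}$, we consider three conditions.
\begin{itemize}
\item[(K1)] $I'(0)>0$, and $I(r)>0$ for $r>0$.
\item[(K2)] $\hat p^\mu(\xi)=1-|\xi|^4-\mu|\xi|^2+O\bigl((|\xi|^2+|\mu|)^{2+\nu/2}\bigr)$ as $(\xi,\mu)\to0$.
\item[(K3)] $|\hat p(\xi)|<1$ for $\xi\ne0$.
\end{itemize}
\emph{Conditions (K1) and (K2) are assumed throughout.} By (K2), the moments of $p$ of orders $1,2,3$ vanish.

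For a function $\omega$ and $a>0$, define $K^\mu$ by
\begin{equation}\label{profile}
\hat K^\mu(\bxi)=\frac{\omega(a^2(|\bxi|^2+\mu/2))}{\omega(a^2\mu/2)}.
\end{equation}
The choice $\omega(v)=q(v)e^{-v^2}$ gives \eqref{new}. The choice
\begin{equation}\label{gauss}
\omega(v)=\rho e^{-v}-e^{-\rho^2v},\qquad a^4=2/\rho^2,\qquad\rho>1,
\end{equation}
gives for $\lambda=0$ the combinations of two Gauss kernels in which the mean curvature term cancels, as in \cite{GH,ERT}. The next lemma is proved in Appendix A.

\begin{lem}\label{lem:kernels}
The kernel of \eqref{new} satisfies (K1)--(K3) with $\nu=4$. The kernels \eqref{gauss} satisfy (K1)--(K3) with $\nu=2$. The kernel of \eqref{old} satisfies (K1), (K2) with $\nu=2$, and $\hat K^\mu>0$ for small $|\mu|$.
\end{lem}

\subsection{H\"older norms and the linearized algorithm}

For real $s\ge0$, let $\|\cdot\|_s$ and $\|\cdot\|_{s,r}$ be the norms of $C^s(\R^n)$ and $C^s(B_r)$. We use the following standard inequalities on whole spaces, balls and slabs (see H\"ormander \cite[Appendix A]{Ho}):
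\begin{gather}
\|u\|_{(1-\theta)s+\theta s'}\le C\|u\|_s^{1-\theta}\|u\|_{s'}^\theta,\qquad\|uv\|_s\le C(\|u\|_s\|v\|_0+\|u\|_0\|v\|_s),\label{H1}\\
\|G(u)-G(0)\|_s\le C\|u\|_s,\label{H2}\\
\|u\circ\psi^{-1}\|_s\le C(\|u\|_s+\|u\|_1\|\psi\|_s)\qquad(s\ge1).\label{H3}
\end{gather}
Here $0\le\theta\le1$, $G$ has bounded derivatives of all orders on a ball about $0$ containing the range of $u$, and $\psi$ is $C^1$-close to an isometry on a ball. The first inequality extends to Banach-valued functions by duality. The second one and \eqref{H2} then extend by the Leibniz and chain rules. Writing $G(u)-G(v)=\int_0^1G'(v+\theta(u-v))(u-v)\,d\theta$, we obtain
\begin{equation}\label{H4}
\begin{split}
\|G(u)-G(v)\|_s\le{}&C(|G'(0)|+\|u\|_0+\|v\|_0)\|u-v\|_s\\
&+C(\|u\|_s+\|v\|_s)\|u-v\|_0 .
\end{split}
\end{equation}
Also, each $f$ has a mollification $\bar f$ at scale $\e$ such that, for $f\in C^\beta$,
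\begin{equation}\label{moll}
\|\bar f\|_s\le C\e^{\beta-s}\|f\|_\beta\ \ (s\ge\beta),\qquad\|f-\bar f\|_s\le C\e^{\beta-s}\|f\|_\beta\ \ (s\le\beta).
\end{equation}

The linearization of $\cT_h$ at a half-space will turn out to be
\[
Pu(x):=\int_{\R^n}p(z)u(x+\e z)\,dz .
\]
Fix a non-integer $s>6$ and let $\beta\in(0,5)\setminus\{4\}$. Put $\beta_0=0$ if $\beta<1$, $\beta_0=\beta$ if $\beta\ge1$, and $\beta_1=\max\{4,\beta\}$. With $\ell_k:=(kh)^{1/4}$ and $|R|_\sigma:=\|R\|_{\sigma-4}+h\|R\|_\sigma$, define
\[
X_k^\beta(u):=\max_{\sigma\in\{\beta_0,s\}}\ell_k^{\sigma-\beta}\|u\|_\sigma,\qquad Y_k^\beta(R):=\max_{\sigma\in\{\beta_1,s\}}\ell_k^{\sigma-\beta}|R|_\sigma .
\]
By \eqref{H1}, $\|u\|_\sigma\le C\ell_k^{\beta-\sigma}X_k^\beta(u)$ for $\beta_0\le\sigma\le s$. The following estimate is proved in Appendix B.

\begin{thm}\label{thm:lin}
Assume (K3). Let $1\le k_0<m\le1/h$, and let $u_{k+1}=Pu_k+hR_k$ on $\R^n$ for $k_0\le k<m$. Then, with $C$ independent of $h,k_0,m$,
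\[
X_m^\beta(u_m)\le CX_{k_0}^\beta(u_{k_0})+C\max_{k_0\le k<m}Y_k^\beta(R_k).
\]
\end{thm}

\section{Asymptotic expansion of one thresholding step}

Condition (K3) is not used in this section.

\subsection{Graph representation}

Since $\int_{|\bx|>C}|K^\mu|<1/2$ for large $C$, the map $\cT_h$ preserves compactness and
\begin{equation}\label{speed}
(\cT_hE)\triangle E\subset\{\dist(\cdot,\p E)\le C\e\}.
\end{equation}

\begin{lem}\label{lem:graph}
There exist $\delta_0,c_0>0$ such that the following holds for every continuous $f$ with $|f|\le1/4$ and
\begin{equation}\label{coarse}
|f(x)-f(x')|\le\delta_0(\e+|x-x'|)\qquad(x,x'\in\R^n).
\end{equation}
(i) $\cT_h(\sub f)=\sub(Sf)$ for a smooth function $Sf$.

\noindent(ii) Let $1/2\le r\le2$ and $0\le\gamma\le\delta_0\e$. Let $E$ be a measurable set with
\[
(E\triangle\sub f)\cap Z_{r+\sqrt\e}\subset\{|x_N-f(x)|\le\gamma\}.
\]
Then $\cT_hE$ coincides in $Z_r$ with $\sub g$ for a smooth $g$, and for all $\sigma,m\ge0$
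\[
\|g-Sf\|_{\sigma,r}\le\e^{-\sigma}(C_\sigma\gamma+C_{\sigma,m}\e^m).
\]
Moreover, $\p_N(K_h*\chi_E)\le-c_0/\e$ where $x\in B_r$ and $|x_N-g(x)|\le c_0\e$.
\end{lem}

\begin{proof}
The function $I$ is odd and $I(\infty)=1/2$. By (K1) there are $r_0,c>0$ such that $I'\ge2c$ on $[-2r_0,2r_0]$ and $I\ge2c$ on $[r_0,\infty)$. Put $U=K_h*\chi_{\sub f}$. After we center at $(x,f(x))$ and divide by $\e$, the set $\sub f$ differs from $\{z_N\le0\}$ only within $\{|z_N|\le\delta_0(1+|z|)\}$. Hence, for all $v\in\R$, at the point $(x,f(x)+\e v)$ we have
\begin{equation}\label{Uest}
|U-\tfrac12+I(v)|+|\e\p_NU+I'(v)|\le C(\delta_0+\e).
\end{equation}
If the right-hand side is at most $c$, then $U-1/2$ has exactly one zero on each vertical line. This zero is nondegenerate, satisfies $|v|<r_0$, and $U>1/2$ below it. This proves (i).

Put $\tilde U=K_h*\chi_E$. We integrate separately over the layer $\{|x_N-f|\le\gamma\}$ and over the complement of $Z_{r+\sqrt\e}$, and obtain
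\begin{equation}\label{UU}
|\nabla^j(\tilde U-U)|\le\e^{-j-1}(C_j\gamma+C_{j,m}\e^m)\quad\text{in }Z_r .
\end{equation}
Thus $U^\theta=U+\theta(\tilde U-U)$, $0\le\theta\le1$, also satisfies \eqref{Uest} in $Z_r$. This gives the bound on $\p_N\tilde U$ and shows that $\{U^\theta\ge1/2\}=\sub g^\theta$ in $Z_r$, with $g^0=Sf$ and $g^1=g$. Since $|\nabla^jU^\theta|\le C\e^{-j}$, implicit differentiation gives $|\nabla^jg^\theta|\le C\e^{1-j}$ for $j\ge1$. Now differentiate
\[
\p_\theta g^\theta(x)=-\frac{\tilde U-U}{\p_NU^\theta}(x,g^\theta(x))
\]
in $x$, use \eqref{UU}, and integrate in $\theta$. This proves the estimate for integer $\sigma$, and \eqref{H1} gives the other values.
\end{proof}

Let $\cX$ be the Banach space of continuous functions on $\R^n$ with finite norm $\sup e^{-|z|}|\phi(z)|$. The functional
\[
\Theta(\mu,\phi):=\int_{\R^n}\int_0^{\phi(z)}K^\mu(z,z_N)\,dz_Ndz
\]
has bounded derivatives of all orders in $(\mu,\phi)$. Indeed, its $l$-th derivative in $\phi$ is
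\begin{equation}\label{DTheta}
(\phi_1,\dots,\phi_l)\mapsto\int_{\R^n}\p_N^{l-1}K^\mu(z,\phi(z))\,\phi_1(z)\cdots\phi_l(z)\,dz .
\end{equation}
Since $I'(0)>0$, the equation $\Theta(\mu,\phi-F)=0$ defines a real function $F(\mu,\phi)$ near $(0,0)$ with bounded derivatives of all orders. It satisfies $F(\mu,0)=0$ and $\p_\phi F(0,0)\phi=\int p\phi$. Set
\[
\phi^f_{x,\theta}(z):=\frac{f(x+\theta z)-f(x)}\theta .
\]
In the proof above, $U(x,f(x)+\e v)-1/2=\Theta(\mu,\phi^f_{x,\e}-v)$. Hence, after decreasing $\delta_0$,
\begin{equation}\label{S}
Sf(x)=f(x)+\e F(\lambda\e^2,\phi^f_{x,\e}).
\end{equation}

\subsection{Asymptotic expansion}

In this subsection $f$ and $g$ have bounded derivatives of all orders, and $\|f\|_1,\|g\|_1\le\delta_0$. We have $\phi^f_{x,\theta}(z)=\int_0^1z\cdot\nabla f(x+r\theta z)\,dr$. So $\phi^f$, as an $\cX$-valued function of $(x,\theta)\in\R^{n+1}$, satisfies
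\begin{equation}\label{phi}
\|\phi^f\|_0\le\|f\|_1,\qquad\|\phi^f\|_\sigma\le C\|f\|_{\sigma+1}.
\end{equation}
For graphs, \eqref{flow} becomes $f_t=\cV(f):=-\sqrt{1+|\nabla f|^2}\,\nabla_{L^2}\mathcal{E}_\lambda^N$.

\begin{thm}\label{thm:exp}
The function $W(x,\theta):=F(\lambda\theta^2,\phi^f_{x,\theta})$ satisfies
\begin{equation}\label{Wexp}
W(x,\theta)=\theta^3\cV(f)(x)+O(|\theta|^{3+\nu}).
\end{equation}
Moreover, for every $\sigma\ge0$,
\begin{equation}\label{cons}
\|Sf-f-h\cV(f)\|_\sigma\le Ch\e^\nu(1+\|f\|_{\sigma+4+\nu}).
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1.} Fix $x$ and put
\[
\Xi^\mu(\theta,v):=\frac{\Theta(\mu,\phi^f_{x,\theta}-v)}{\int K^\mu(z,0)\,dz},\qquad M_i(\mu):=\int p^\mu(z)|z|^idz .
\]
Since $\phi^f_{x,-\theta}(z)=-\phi^f_{x,\theta}(-z)$ and $K^\mu$ is even, $\Xi^\mu$ is odd in $(\theta,v)$. We claim that
\begin{equation}\label{univ}
\p_\theta^i\p_v^j\Xi^\mu(0,0)=A_{ij}M_{i+1-j}(\mu)\qquad(j=0,1),
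\end{equation}
where $A_{ij}$ depends on the derivatives of $f$ at $x$ but not on the kernel or on $\mu$.

By \eqref{DTheta}, the left-hand side is, apart from the normalization, a sum of integrals $\int\p_N^{l-1}K^\mu(z,z\cdot\nabla f(x))\pi(z)\,dz$. Here $\pi$ is a homogeneous polynomial of degree $i+l-j$ which does not depend on the kernel. Write $K^\mu=k(|\bx|^2)$. Then $\p_N^{l-1}K^\mu$ is a linear combination of the functions $k^{(d)}(|\bx|^2)x_N^{2d-l+1}$. In polar coordinates we get multiples of $\int_0^\infty k^{(d)}(r^2)r^{2d+i-j+n}dr$. After $d$ integrations by parts these become multiples of $\int_0^\infty k(r^2)r^{i-j+n}dr$. This proves \eqref{univ}. In particular, $A_{01}=-(1+|\nabla f(x)|^2)^{-1/2}$.

{\it Step 2.} By (K2), with $c_2,c_4$ depending only on $n$,
\[
M_2=c_2\mu+O(|\mu|^{1+\nu/2}),\quad M_4=c_4+O(|\mu|^{\nu/2}),\quad M_6=O(|\mu|^{\nu/2-1}).
\]
Put $A_*=c_2\lambda A_{10}+c_4A_{30}/6$. Taylor's formula, oddness and \eqref{univ} give
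\[
\Xi^{\lambda\theta^2}(\theta,v)=A_*\theta^3+A_{01}v+O(|\theta|^{3+\nu}+\theta^4|v|+|\theta|v^2+|v|^3).
\]
The left-hand side vanishes at $v=W(x,\theta)$, and $W(x,0)=0$ by oddness. We conclude first that $W=O(|\theta|^3)$, and then that \eqref{Wexp} holds with $-A_*/A_{01}$ in place of $\cV(f)$.

By \eqref{H2} and \eqref{phi}, $\|W\|_{\sigma+3+\nu}\le C(1+\|f\|_{\sigma+4+\nu})$ on a fixed slab $|\theta|\le\theta_0$. Since $Sf-f=\e W(\cdot,\e)$, Taylor's formula with integral remainder gives \eqref{cons} with the same replacement.

{\it Step 3.} The coefficient $-A_*/A_{01}$ is the same for all kernels, so we may compute it with the kernel of \eqref{old}. By translation assume $x=0$, and take a smooth domain which coincides with $\sub f$ in $Z_2$. By Lemma \ref{lem:graph}(ii) and Step 2, one step displaces its boundary at $(0,f(0))$ in the normal direction by $-h(A_*/A_{01})(1+|\nabla f|^2)^{-1/2}+o(h)$. Comparison with \eqref{onestep} gives $-A_*/A_{01}=\cV(f)$.
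\end{proof}

Next we estimate the nonlinear part $Q(f):=(Sf-Pf)/h$.

\begin{prop}\label{prop:Q}
Let $w=f-g$ and
\[
\mathcal N_\sigma:=(\|f\|_1+\|g\|_1+\e)\|w\|_\sigma+(\|f\|_\sigma+\|g\|_\sigma)\|w\|_1 .
\]
Then
\begin{align}
h\|Q(f)-Q(g)\|_\sigma&\le C\mathcal N_\sigma&&(\sigma\ge0),\label{Q1}\\
\|Q(f)-Q(g)\|_{\sigma-4}&\le C\mathcal N_\sigma+C\|w\|_{\sigma-2}&&(\sigma\ge4).\label{Q2}
\end{align}
In particular, $\|Sf\|_\sigma\le C\|f\|_\sigma$ and $\|Sf-f\|_\sigma\le Ch\|f\|_{\sigma+4}$.
\end{prop}

\begin{proof}
Write $F(\mu,\phi)=\int p\phi+G(\phi)+\mu G_\mu(\phi)$, where $G(\phi)=F(0,\phi)-\int p\phi$. Then $G'(0)=0$, and the derivatives of $G_\mu$ are bounded uniformly in $\mu$. By \eqref{S},
\[
hQ(f)=\e G(\phi^f_{\cdot,\e})+\lambda\e^3G_\mu(\phi^f_{\cdot,\e}).
\]
Since $\e\|\phi^f_{\cdot,\e}\|_\sigma\le C\|f\|_\sigma$, the estimate \eqref{Q1} follows from \eqref{H4}.

By \eqref{Wexp} with $\lambda=0$ and the vanishing moments of $p$, we have $G(\phi^f_{x,\theta})=O(|\theta|^3)$. By oddness, $F(\mu,\phi^f_{x,0})=0$ for all $\mu$, so $G_\mu(\phi^f_{x,0})=0$. Therefore
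\[
Q(f)(x)=\int_0^1\Bigl[\frac{(1-r)^2}2\,\p_\theta^3G(\phi^f_{x,\theta})+\lambda\,\p_\theta G_\mu(\phi^f_{x,\theta})\Bigr]_{\theta=r\e}dr .
\]
Now \eqref{Q2} follows from \eqref{phi} and from \eqref{H4} on $\R^{n+1}$, with exponent $\sigma-1$ for $G$ and $\sigma-3$ for $G_\mu$. For the last assertion take $g=0$ and use $\|Pf-f\|_\sigma\le Ch\|f\|_{\sigma+4}$.
\end{proof}

\section{Convergence of the algorithm to the flow by (\ref{flow})}

Throughout this section we assume (K1)--(K3).

\subsection{The convergence theorem}

The $C^s$ distance of two nearby domains is measured by the difference of their graph functions in common coordinate cylinders, outside of which the domains coincide. By the proof of Lemma \ref{lem:charts} below, the choice of cylinders only affects constants as long as the domains are bounded in $C^{s+1}$.

\begin{df}
Let $\om_0$ be a $C^1$ domain. A solution starting from $\om_0$ is a family of smooth domains $\om(t)$, depending smoothly on $t\in(0,T)$, whose boundaries move by \eqref{flow} and which converge in $C^1$ to $\om(0):=\om_0$ as $t\to0$.
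\end{df}

\begin{thm}\label{thm:main}
Let $\om_0$ be a $C^1$ domain.

\noindent(i) There is a unique maximal solution $\{\om(t)\}_{0\le t<T_*}$ starting from $\om_0$, where $0<T_*\le\infty$.

\noindent(ii) Let $T<T_*$. For small $h$, the sets $\om^h(t)$, $h\le t\le T$, are smooth domains. As $h\to0$, $\om^h(t)\to\om(t)$ in $C^1$ uniformly on $[0,T]$.

\noindent(iii) Let $\om_0$ be of class $C^\beta$ with $\beta\ge1$, and let $0<\alpha<\beta$, $\alpha\le\nu$. Then
\[
\sup_{0\le t\le T}d_{\mathcal H}(\p\om^h(t),\p\om(t))\le Ch^{\alpha/4}.
\]
For all $s$ and $T'>0$, the $C^s$ distance is also $O(h^{\alpha/4})$ uniformly on $[T',T]$.
\end{thm}

Together with Lemma \ref{lem:kernels}, this yields the following.

\begin{cor}\label{cor:main}
The algorithms given by \eqref{new} and \eqref{gauss} converge on $[0,T_*)$ for every $C^1$ domain. The error is $O(h)$ for \eqref{new} if $\beta>4$, and $O(h^{1/2})$ for \eqref{gauss} if $\beta>2$.
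\end{cor}

Since $\om^h(t)$ is constant on intervals of length $h$, the order $O(h)$ cannot be improved unless the solution is stationary.

\subsection{Properties of the approximate sets}

We first localize Theorem \ref{thm:lin} and include the nonlinearity.

\begin{lem}\label{lem:local}
Let $\e\le\vartheta\le\delta_0$ and $1\le k_0<m\le1/h$. For $k_0\le k<m$, let $f_k,g_k\in C_c^\infty(\R^n)$ satisfy $X_k^1(f_k),X_k^1(g_k)\le\vartheta$, and put $w_k=f_k-g_k$. Let $w_m$ be a function on $B_2$, and suppose that
\[
w_{k+1}=Sf_k-Sg_k+hR_k\ \text{ in }B_2\qquad(k_0\le k<m).
\]
If $\beta\le1$, or if all $g_k$ vanish, then
\[
X_m^\beta(w_m;B_1)\le CX_{k_0}^\beta(w_{k_0})+\max_{k_0\le k<m}\bigl\{CY_k^\beta(R_k;B_2)+C\vartheta X_k^\beta(w_k)+C_\vartheta\ell_k^{\beta_1-\beta}\|w_k\|_0\bigr\}.
\]
Here $C$ is independent of $\vartheta$, and $B_1,B_2$ indicate where the norms are taken.
\end{lem}

\begin{proof}
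Take $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$. Then
\[
\eta w_{k+1}=P(\eta w_k)+h\eta\{Q(f_k)-Q(g_k)+R_k\}-[P,\eta]w_k .
\]
We have $[P,\eta]w=\e\Upsilon(\cdot,\e)$ with $\Upsilon(x,\theta)=\int p(z)\phi^\eta_{x,\theta}(z)w(x+\theta z)\,dz$. Clearly $\|\Upsilon\|_\sigma\le C\|w\|_\sigma$, and $\p_\theta^i\Upsilon(x,0)=0$ for $i\le2$ by the vanishing moments of $p$. Hence
\[
|h^{-1}[P,\eta]w|_\sigma\le C(\|w\|_{\sigma-1}+\e\|w\|_\sigma).
\]
Let $\sigma\in\{\beta_1,s\}$. In both cases of the lemma,
\[
(\|f_k\|_\sigma+\|g_k\|_\sigma)\|w_k\|_1\le C\vartheta\ell_k^{\beta-\sigma}X_k^\beta(w_k).
\]
Indeed, for $\beta\le1$ the two factors are at most $C\vartheta\ell_k^{1-\sigma}$ and $C\ell_k^{\beta-1}X_k^\beta(w_k)$. For $g_k=0$ their product is at most $\vartheta\|w_k\|_\sigma$. Finally, $\|w\|_{\sigma-1}\le\vartheta\|w\|_\sigma+C_\vartheta\|w\|_0$ by \eqref{H1}. The assertion now follows from Proposition \ref{prop:Q} and Theorem \ref{thm:lin}.
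\end{proof}

We call a $C^1$ domain $D$ \emph{$\delta$-flat} if for each $\by\in\p D$ we have fixed Cartesian coordinates with origin $\by$, called the chart $\by$, in which $D$ coincides in $Z_8$ with the subgraph of a function of $C^1(B_8)$ norm at most $\delta$. Every $C^1$ domain is $\delta$-flat after a large dilation. Given such a $D$, let $\cG(\delta)$ be the class of compact sets $E$ such that
\begin{itemize}
\item $E\triangle D\subset\{\dist(\cdot,\p D)\le1/2\}$;
\item in each chart $\by$, the set $E$ coincides in $Z_1$ with $\sub f^{\by}_E$, where $\|f_E^{\by}\|_{1,1}\le\delta$.
\end{itemize}
We put $\|E\|_\sigma:=\sup_{\by}\|f_E^{\by}\|_{\sigma,1}$ and $\|E-E'\|_\sigma:=\sup_{\by}\|f_E^{\by}-f_{E'}^{\by}\|_{\sigma,1}$. The quantities $X_k^\beta(E)$ and $X_k^\beta(E-E')$ are defined accordingly.

\begin{lem}\label{lem:charts}
Let $\delta$ be small and $E\in\cG(\delta)$. Then $E\triangle D\subset\{\dist(\cdot,\p D)\le2\delta\}$. In each chart, $E$ is a subgraph in all of $Z_4$, and
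\[
\|f_E^{\by}\|_{\sigma,4}\le C(\delta+\|E\|_\sigma)\qquad(\sigma\ge1).
\]
If also $E'\in\cG(\delta)$ and $\|E\|_{s+1},\|E'\|_{s+1}\le\ell^{-s}$ for some $\ell\le1$, then
\[
\|f_E^{\by}-f_{E'}^{\by}\|_{0,4}+\ell^s\|f_E^{\by}-f_{E'}^{\by}\|_{s,4}\le C(\|E-E'\|_0+\ell^s\|E-E'\|_s).
\]
\end{lem}

\begin{proof}
The first claim holds because each point of $E\triangle D$ lies in the cylinder $Z_1$ of some chart.

Work in the chart $\by$. Let $x_0\in B_4$, and let $\by'$ be the point of $\p D\cap Z_8$ above $x_0$. The vertical axes of the charts $\by$ and $\by'$ both make an angle $O(\delta)$ with the normal of $\p D$ at $\by'$. So the graph of $f=f_E^{\by'}$ is parametrized in the chart $\by$ by $z\mapsto(\psi(z),u(z))$, $z\in B_1$. Here $\psi$ is an affine function of $(z,f(z))$ which is $O(\delta)$-close in $C^1$ to an isometry taking $0$ to $x_0$, and
\[
u(z)=c+c'\cdot z+c''f(z),\qquad|c|+|c'|\le C\delta,\quad|c''|\le1 .
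\]
Thus $E$ coincides with $\sub(u\circ\psi^{-1})$ in $\by'+Z_{1/2}$. In the rest of $(x_0+B_{1/2})\times(-4,4)$ it coincides with $D$. This gives the subgraph property, and \eqref{H3} gives the first estimate.

For the second estimate, put $w=f_E^{\by'}-f_{E'}^{\by'}$ and apply the same construction to $f^\theta=f_{E'}^{\by'}+\theta w$. Differentiation gives
\[
\p_\theta\bigl(u^\theta\circ(\psi^\theta)^{-1}\bigr)=\bigl(G(\nabla f^\theta)\,w\bigr)\circ(\psi^\theta)^{-1}
\]
with a smooth function $G$. By \eqref{H1}, $\|f^\theta\|_{\sigma+1}\le C\ell^{-\sigma}$ and $\|w\|_\sigma\le C\ell^{-\sigma}(\|w\|_0+\ell^s\|w\|_s)$ for $0\le\sigma\le s$. We apply \eqref{H1}--\eqref{H3} and integrate in $\theta$.
\end{proof}

Fix $\zeta\in C_c^\infty(B_4)$ with $\zeta=1$ on $B_3$. In a given chart we write $\tilde f_k$ for the graph function of $\om_k$, and $f_k:=\zeta\tilde f_k$. Suppose that $\om_k\in\cG(\delta)$ with $\delta$ small. By Lemma \ref{lem:charts} and Lemma \ref{lem:graph}(ii) with $\gamma=0$, the set $\om_{k+1}$ is a smooth subgraph in $Z_2$, and
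\begin{equation}\label{locstep}
\|\tilde f_{k+1}-Sf_k\|_{\sigma,2}\le C_{\sigma,m}\e^m\qquad\text{for all }\sigma,m .
\end{equation}
By \eqref{speed}, $\om_{k+1}\triangle D\subset\{\dist(\cdot,\p D)\le1/2\}$.

\begin{prop}\label{prop:apriori}
Let $\beta\in[1,5)\setminus\{4\}$. There exist $\Lambda\ge1$ and $\delta_1,T_1\in(0,1)$, depending only on $s$, $\beta$ and the kernel, with the following property. Let $\delta\le\delta_1$, let $D$ be $\delta$-flat, $\om_0\in\cG(\delta)$ and $\e\le\delta$. Then for $0<kh\le T_1$,
\[
\om_k\in\cG(\Lambda\delta),\qquad X_k^1(\om_k)\le\Lambda\delta,\qquad X_k^\beta(\om_k)\le C(1+\|\om_0\|_\beta).
\]
\end{prop}

\begin{proof}
{\it Step 1.} We treat $k=1$. Put $L=\delta+\|\om_0\|_\beta$, and let $\bar f$ be the mollification of $f_0$. By Lemma \ref{lem:charts} and \eqref{moll}, $\|\bar f\|_1\le C\delta$ and $\|f_0-\bar f\|_0\le C\min\{\delta\e,L\e^\beta\}$. Lemma \ref{lem:graph}(ii), applied to $\bar f$, gives
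\begin{equation}\label{first}
\|\tilde f_1-S\bar f\|_{\sigma,2}\le CL\e^{\beta-\sigma}\qquad(\sigma\ge0).
\end{equation}
Moreover, $\|S\bar f\|_\sigma\le C\|\bar f\|_\sigma\le CL\e^{\beta-\sigma}$ for $\sigma\ge\beta$. Hence $X_1^\beta(\om_1)\le CL$. The same argument with $\beta=1$ gives $X_1^1(\om_1)\le C\delta$.

{\it Step 2.} Suppose that the first two assertions hold for $1\le k<m$, where $mh\le T_1$. By Lemma \ref{lem:charts}, $X_k^1(f_k)\le C_1\Lambda\delta$ with some $C_1\ge1$. Assume $C_1\Lambda\delta\le\vartheta$. Then Lemma \ref{lem:local} with $g_k=0$, together with \eqref{locstep} and Step 1, gives
\[
X_m^1(\om_m)\le C_2\delta+(C\vartheta+C_\vartheta T_1^{3/4})C_1\Lambda\delta .
\]
The constants do not depend on $\Lambda$, and we may assume that $C_2\ge1$ exceeds the last constant of Step 1. Choose $\vartheta$ and then $T_1$ so that $(C\vartheta+C_\vartheta T_1^{3/4})C_1\le1/2$. Then choose $\Lambda=2C_2$ and $\delta_1\le\vartheta/(C_1\Lambda)$. We obtain $X_m^1(\om_m)\le\Lambda\delta$, and hence $\om_m\in\cG(\Lambda\delta)$.

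{\it Step 3.} The same lemma with the exponent $\beta$ gives
\[
X_m^\beta(\om_m)\le C_\vartheta(1+\|\om_0\|_\beta)+C\vartheta\max_{1\le k<m}X_k^\beta(\om_k).
\]
We may have chosen $\vartheta$ so small that $C\vartheta\le1/2$ here as well. The last assertion follows by induction.
\end{proof}

To compare the iterates with a solution, we need bounds on its time derivatives. The expression $\cV(g)$ is a sum of terms $G(\nabla g)\nabla^{j_1+1}g\cdots\nabla^{j_l+1}g$ with $l,j_i\ge1$ and $\sum j_i\le3$. If $g_t=\cV(g)$, then $g_{tt}$ has the same form with $\sum j_i\le7$. So for a solution in $B_3$ with $\|g\|_{1,3}\le1$, \eqref{H1} and \eqref{H2} give
\begin{equation}\label{time}
\|\p_t^ig\|_{\sigma,3}\le C\|g\|_{\sigma+4i,3}\qquad(i=1,2).
\end{equation}

\begin{prop}\label{prop:stab}
Let $\beta\in[1,5)\setminus\{4\}$, $\alpha\le\nu$ and $\beta-\alpha\in(0,1)$. There exist $\delta_2,T_2\in(0,1)$ with the following property. Let $D$ be $\delta_2$-flat, and let $J=[k_0h,k_1h]\subset(0,T_2]$. Let $\om(t)$, $t\in J$, be a solution such that
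\begin{equation}\label{bounds}
\begin{gathered}
\om(t)\in\cG(\delta_2),\qquad t^{(s+7)/4}\|\om(t)\|_{s+8}\le\delta_2,\\
\|\om(t)\|_\beta+t^{(s+8-\beta)/4}\|\om(t)\|_{s+8}\le L .
\end{gathered}
\end{equation}
Suppose that the iterates $\om_k$ satisfy the first line of \eqref{bounds} at $t=kh\in J$. Then $d_k:=X_k^{\beta-\alpha}(\om_k-\om(kh))$ satisfies
\[
d_k\le Cd_{k_0}+C(1+L)\e^\alpha\qquad(k_0\le k\le k_1).
\]
\end{prop}

\begin{proof}
In a given chart, let $g(t)$ be $\zeta$ times the graph function of $\om(t)$, and put $g_k=g(kh)$. Then $w_k=f_k-g_k$ satisfies the equation of Lemma \ref{lem:local} with
\[
hR_k=(f_{k+1}-Sf_k)+(Sg_k-g_k-h\cV(g_k))-(g_{k+1}-g_k-hg_t(kh))\quad\text{in }B_2 .
\]
We estimate the three terms by \eqref{locstep}, \eqref{cons} and \eqref{time}. Since $\e\le\ell_k\le1$ and $\alpha\le\nu\le4$, we get for $0\le\sigma\le s$
\[
\|R_k\|_{\sigma,2}\le C(1+L)\bigl(\e^\nu\ell_k^{\beta-\sigma-4-\nu}+\e^4\ell_k^{\beta-\sigma-8}\bigr)\le C(1+L)\e^\alpha\ell_k^{\beta-\alpha-\sigma-4}.
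\]
Hence $Y_k^{\beta-\alpha}(R_k;B_2)\le C(1+L)\e^\alpha$. By \eqref{H1} and Lemma \ref{lem:charts}, we have $X_k^1(f_k),X_k^1(g_k)\le C\delta_2$ and $X_k^{\beta-\alpha}(w_k)\le Cd_k$. If $C\delta_2\le\vartheta$, Lemma \ref{lem:local} yields
\[
d_m\le Cd_{k_0}+C(1+L)\e^\alpha+C(\vartheta+C_\vartheta T_2)\max_{k_0\le k<m}d_k .
\]
We choose $\vartheta$, and then $T_2$ and $\delta_2$, so that the last coefficient is at most $1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By decreasing $\beta$ we may assume that $\beta\in[1,5)\setminus\{4\}$ and $\beta-\alpha\in(0,1)$. Fix any non-integer $s>6$. We use Proposition \ref{prop:apriori} with $s+8$ in place of $s$, and put $\delta=\min\{\delta_1,\delta_2/\Lambda\}$ and $T_0=\min\{T_1,T_2\}$. After a dilation, $D=\om_0$ is $\delta/2$-flat. In Steps 1--3, $\om(t)$ is any solution starting from $\om_0$ and defined on $[0,T]$.

\medskip
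{\it Step 1.} Assume that \eqref{bounds} holds for $0<t\le\min\{T,T_0\}$. We prove the error estimate on this interval. With the notation of the last two proofs, \eqref{first}, \eqref{cons} and \eqref{moll} give
\[
\|\tilde f_1-g(h)\|_{0,1}\le C\e^\beta+\int_0^h\|\cV(g(t))-\cV(\bar f)\|_{0,1}\,dt .
\]
If $\beta<4$, the integrand is at most $Ct^{(\beta-4)/4}$. If $\beta>4$, then $\|g(t)-\bar f\|_{\beta-4,1}\le Ch$ by \eqref{time} and \eqref{moll}, while $\|g(t)-\bar f\|_{\beta,1}\le C$. By interpolation, $\|g(t)-\bar f\|_{4,1}$ and hence the integrand are at most $C\e^{\beta-4}$.

In both cases $\|\om_1-\om(h)\|_0\le C\e^\beta$. Since also $\|\om_1\|_s+\|\om(h)\|_s\le C\e^{\beta-s}$, we have $d_1\le C\e^\alpha$. Propositions \ref{prop:apriori} and \ref{prop:stab} give $d_k\le C\e^\alpha$ for $0<kh\le\min\{T,T_0\}$.

\medskip
{\it Step 2.} We extend the estimate up to $T$. Suppose that, for small $h$ and $kh\in[t_1,t_2]$, the set $\om_k$ is bounded in $C^{s+1}$ and has $C^s$ distance $O(\e^\alpha)$ from $\om(kh)$. Step 1 provides such $0<t_1<t_2$.

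The solution is smooth on $[t_1,T]$. After a further dilation, which depends only on this part of the solution, each $\om(t)$ with $t_1\le t\le T$ is $\delta/2$-flat. We can also arrange that, relative to $D=\om(t)$,
\[
\om(t')\in\cG(\delta),\qquad\|\om(t')\|_{s+8}\le\delta\qquad(t\le t'\le\min\{T,t+1\}).
\]
In the dilated variables, put $\tau=\min\{t_2-t_1,T_0/2\}$ and $j=\lceil(t_2-\tau)/h\rceil$. Take $D=\om(jh)$, so that $\om_j\in\cG(\delta)$ for small $h$, and move the origin of time to $jh$. Proposition \ref{prop:apriori} then provides the hypotheses of Proposition \ref{prop:stab}. We apply the latter with $k_0=\lfloor\tau/(2h)\rfloor$, for which $d_{k_0}=O(\e^\alpha)$.

This replaces $t_2$ by $\min\{T,t_2+T_0/2\}$, and finitely many repetitions reach $T$. By \eqref{time}, the solution moves within one time step by $O(\e^{\min\{\beta,4\}})$ in $C^0$, and by $O(h)$ in $C^s$ for $t\ge T'$. So the estimates in (iii) hold for every solution which satisfies \eqref{bounds}.

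\medskip
{\it Step 3.} We show that every solution satisfies \eqref{bounds}. First let $\beta=1$ and $\alpha=1/2$. A solution which is smooth up to $t=0$ satisfies \eqref{bounds} after a large dilation. By Steps 1 and 2, it is the limit of the algorithm.

For a general solution and small $t_0>0$, we have $\om(t_0)\in\cG(\delta)$, and $\om(t_0+\cdot)$ is smooth up to its initial time. So the bounds of Proposition \ref{prop:apriori} for the iterates of $\om(t_0)$ pass to $\om(t_0+\cdot)$. They do not depend on $t_0$, and letting $t_0\to0$ gives \eqref{bounds} with $\beta=1$.

Hence every solution is the limit of $\om^h(t)$, which proves uniqueness. For general $\beta$, the bounds of Proposition \ref{prop:apriori} for the iterates of $\om_0$ now pass to the limit and give \eqref{bounds}. This proves (iii).

\medskip
{\it Step 4.} We may apply Proposition \ref{prop:apriori} with arbitrarily small $\delta$, after a correspondingly large dilation. Undoing the dilation preserves slopes and reduces heights. Therefore
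\begin{equation}\label{C1}
\lim_{t_0\to0}\ \limsup_{h\to0}\ \sup_{0\le t\le t_0}\|\om^h(t)-\om_0\|_1=0 .
\end{equation}
Together with (iii), this proves the convergence in (ii). The smoothness of the iterates was noted before \eqref{locstep}.

It remains to construct a solution. By Proposition \ref{prop:apriori}, \eqref{locstep} and \eqref{cons}, in each chart and for $0<kh\le T_0$ we have, on $B_2$,
\[
\tilde f_{k+1}-\tilde f_k=h\cV(\tilde f_k)+O(h\e^\nu\ell_k^{-3-\nu}),\qquad|\cV(\tilde f_k)|\le C\ell_k^{-3}.
\]
By the Arzel\`a--Ascoli theorem in finitely many charts, a subsequence of $\om^h(t)$ converges in $C^s$, locally uniformly on $(0,T_0]$. The graph functions of the limit solve $g_t=\cV(g)$, and the limit attains $\om_0$ in $C^1$ by \eqref{C1}.

For $kh$ bounded away from $0$, the sets $\om_k$ are uniformly of class $C^2$. A further dilation therefore makes all of them as flat as we wish. Restarting Proposition \ref{prop:apriori} from them with arbitrarily large $s$ shows that the limit is smooth in space for $t>0$. By the equation it is smooth in time. Uniqueness then gives a maximal solution. \qed

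\section{Instability of the threshold function (\ref{old})}

\subsection{Linear instability and the Lyapunov functional}

\begin{lem}\label{lem:nogo}
If $\int_{\R^N}K^0|\bx|^2d\bx\ge0$, then $\max\hat p>1$. This applies to every threshold function $\sum_jc_ju(\cdot,a_j^4h)$ formed from \eqref{pde} whose kernel satisfies (K1) and (K2), and in particular to \eqref{old}.
\end{lem}

\begin{proof}
By scaling, $\int_0^\infty(\cos r\tau-1+r^2\tau^2/2)\tau^{-4}d\tau=c|r|^3$. The integrand is nonnegative, so $c>0$. Put $r=z_1$ and integrate against $p(z)$, whose second moments vanish. Using polar coordinates and $I'(0)>0$, we find
\[
\int_0^\infty\frac{\hat p(\tau e_1)-1}{\tau^4}\,d\tau=c\int_{\R^n}p(z)|z_1|^3dz=c'\int_{\R^N}K^0|\bx|^2d\bx\ge0
\]
with $c'>0$. By (K2), the integrand on the left is negative near $0$. So it is positive somewhere. For the threshold functions in the statement, $\hat K^0=\sum_jc_je^{-a_j^4|\bxi|^4}$, and the second moment of $K^0$ is zero.
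\end{proof}

\begin{rem}
For \eqref{old}, a numerical evaluation, which is not used below, gives $\hat p\approx1.10$ at $a_0^2|\xi|^2=0.2$. The corresponding wavelength is about $12h^{1/4}$. In the experiments of \cite{IKMS} this is comparable to the size of the curves, which may explain why no instability appears there.
\end{rem}

We use the functional of Esedo\=glu--Otto \cite{EO},
\[
\cJ_h(E):=\frac1\e\int_{\R^N\setminus E}K_h*\chi_E\,d\bx .
\]
Under dilations it scales like the perimeter $\Per(E)$. We say that $E_j\to E$ \emph{strictly} if $\chi_{E_j}\to\chi_E$ in $L^1$ and $\Per(E_j)\to\Per(E)<\infty$. Convergence of domains in $C^1$ implies strict convergence. Part (i) of the next lemma is the dissipation property from \cite{EO}.

\begin{lem}\label{lem:energy}
(i) If $\hat K^\mu\ge0$, then for every compact $E$
\[
\cJ_h(E)-\cJ_h(\cT_hE)\ge\frac1\e\int_{E\triangle\cT_hE}|2K_h*\chi_E-1|\,d\bx .
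\]
(ii) If $E_j\to E$ strictly and $h_j\to0$, then $\cJ_{h_j}(E_j)\to0$.
\end{lem}

\begin{proof}
(i) Put $\psi=\chi_{\cT_hE}-\chi_E$ and $U=K_h*\chi_E$. Then
\[
\e\{\cJ_h(E)-\cJ_h(\cT_hE)\}=\int\psi(2U-1)+\int\psi\,K_h*\psi .
\]
The last term is nonnegative by Plancherel's theorem, and $\psi(2U-1)=|\psi||2U-1|$.

(ii) Since the kernel is even,
\[
\cJ_{h_j}(E_j)=\frac12\int K^{\mu_j}(\bz)\,v_j(\bz)\,d\bz,\qquad v_j(\bz):=\e_j^{-1}\|\chi_{E_j}(\cdot+\e_j\bz)-\chi_{E_j}\|_{L^1}.
\]
Put $v(\bz)=|\bz\cdot D\chi_E|(\R^N)$. The difference quotients converge to $\bz\cdot D\chi_E$ as distributions, so $\liminf v_j\ge v$. On the other hand, $v_j(\bz)\le|\bz\cdot D\chi_{E_j}|(\R^N)\le C|\bz|$. The middle term tends to $v(\bz)$ by Reshetnyak's continuity theorem \cite[Theorem 2.39]{AFP}. Thus $\cJ_{h_j}(E_j)\to\frac12\int K^0v$. This limit is zero: for each unit vector $\boldsymbol n$, the integral $\int K^0(\bz)|\bz\cdot\boldsymbol n|\,d\bz$ is a multiple of $\int p(z)|z|^2dz=0$.
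\end{proof}

\subsection{Failure of convergence}

Let $\mathcal D$ be the space of smooth domains with the $C^\infty$ topology. It is locally homeomorphic to open subsets of Fr\'echet spaces $C^\infty(\p\om)$, so it is a Baire space.

\begin{thm}\label{thm:unstable}
Let $N\ge2$ and $\lambda\in\R$. Suppose that $\hat K^\mu\ge0$ and $\max\hat p>1$, as is the case for \eqref{old}. There exist $c_*>0$ and a dense $G_\delta$ subset of $\mathcal D$ such that each $\om_0$ in this subset admits a sequence $h_j\to0$ with
\[
\cJ_{h_j}(\cT_{h_j}^k\om_0)\le-c_*\Per(\om_0)\qquad\text{for all }k\ge|\log h_j|^2 .
\]
Consequently, for every $t>0$, no subsequence of $\om^{h_j}(t)$ converges strictly. In particular, none converges in $C^1$.
\end{thm}

Since $\hat K^0\ge0$, we have $\hat p\ge0$. Hence $\varkappa:=\max|\hat p|=\hat p(\tau_*e_1)>1$ for some $\tau_*>0$. The function $\varphi(x):=\cos(\tau_*x_1/\e)$ satisfies $P\varphi=\varkappa\varphi$. Moreover,
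\begin{equation}\label{growth}
\|P^k\|_{L^\infty\to L^\infty}\le\|p^{*k}\|_{L^1}\le C\|\hat p^{\,k}\|_{H^n}\le Ck^n\varkappa^k\qquad(k\ge1).
\end{equation}
We pass from linear to nonlinear growth by a bootstrap argument of the kind used by Guo--Strauss \cite{GS} and Grenier \cite{Gr}.

\begin{lem}\label{lem:growth}
There exists $c_1>0$, depending only on the kernel, with the following property. Given $M\ge1$ and constants $L_\sigma$, there is $m$ such that for each small $\e$ there is $k_*\le CM|\log\e|$ for which the following holds. Let $\|f_0\|_\sigma\le L_\sigma\e$ for all $\sigma$, put $g_0=f_0+\e^{M+1}\varphi$, and let $E_0$ be a compact set with
\[
(E_0\triangle\sub g_0)\cap Z_1\subset\{|x_N-g_0(x)|\le\e^m\}.
\]
Then the sets $E_k=\cT_h^kE_0$ satisfy
\[
\frac1\e\int_{(E_{k_*}\triangle E_{k_*-1})\cap Z_1}|2K_h*\chi_{E_{k_*-1}}-1|\,d\bx\ge c_1 .
\]
\end{lem}

\begin{proof}
Put $\eta_k=\e^M\varkappa^k$. Let $k_*$ be the largest $k$ with $\eta_k\le\eta_*$, where $\eta_*\le\min\{1,\delta_0/4\}$ will be fixed in terms of the kernel. Then $\varkappa^{k_*}\le\e^{-M}$. Constants denoted by $C'$ may depend on $M$ and the $L_\sigma$. Those denoted by $C$ depend only on the kernel.

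{\it Step 1.} We show that $f_k=S^kf_0$ satisfies $\|f_k\|_5\le C'\e$ for $k\le k_*$. Put $\Lambda_0=\|p\|_{L^1}+1$ and fix an integer $j\ge M\log\Lambda_0/\log\varkappa$, so that $\Lambda_0^{k_*}\le\e^{-j}$. Suppose that $\|f_i\|_1\le\sqrt\e$ for $i<k$, and put $n_\sigma=\max_{i\le k}\|f_i\|_\sigma$.

For small $\e$, \eqref{Q1} gives $\|f_{i+1}\|_{5+4j}\le\Lambda_0\|f_i\|_{5+4j}$. Thus $n_{5+4j}\le C'\e^{1-j}$. The last assertion of Proposition \ref{prop:Q} gives
\[
n_\sigma\le C'\e+C'k_*h\,n_{\sigma+4}\le C'\e+\e\,n_{\sigma+4}\qquad(\sigma=5,9,\dots,1+4j).
\]
Hence $n_5\le C'\e$. For small $\e$ this closes the induction.

{\it Step 2.} Put $g_k=S^kg_0$, $w_k=(g_k-f_k)/\e$ and $\vartheta=(1-\varkappa^{-1})/8$. We show that
\begin{equation}\label{wk}
\|w_k-\eta_k\varphi\|_0\le\vartheta\eta_k\qquad(k\le k_*).
\end{equation}
Assume this for all indices $i<k$. Then $\|w_i\|_0\le2\eta_i$, so $g_i$ satisfies \eqref{coarse} and $g_{i+1}$ is defined. By \eqref{S} and the boundedness of the second derivatives of $F$,
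\[
\|w_{i+1}-Pw_i\|_0\le(C\eta_i+C'\e)\eta_i .
\]
Summing with the help of \eqref{growth}, we obtain
\begin{align*}
\|w_k-\eta_k\varphi\|_0&\le\sum_{i<k}(k-i)^n\varkappa^{k-i}(C\eta_i+C'\e)\eta_i\\
&\le\Bigl(C\eta_*\sum_{l\ge1}l^n\varkappa^{-l}+C'\e k_*^{n+1}\Bigr)\eta_k .
\end{align*}
This gives \eqref{wk} if first $\eta_*$ and then $\e$ are chosen small.

{\it Step 3.} We apply Lemma \ref{lem:graph}(ii) repeatedly, with $f=g_k$. It shows that, for $1\le k\le k_*$, the set $E_k$ coincides in $Z_{1-k\sqrt\e}\supset Z_{1/2}$ with the subgraph of a function $\tilde g_k$, and that $|\tilde g_k-g_k|\le C_mC^k\e^m$. Since $C^{k_*}$ is bounded by a fixed power of $1/\e$, we can choose $m$ so that this error is at most $\e^2$. In particular, the lemma applies at every step.

By Step 1, $\|f_{k_*}-f_{k_*-1}\|_0\le C'h$. So on $B_{1/2}\cap\{\varphi\ge1/2\}$, \eqref{wk} gives
\[
\tilde g_{k_*}-\tilde g_{k_*-1}\ge(4\vartheta-2\vartheta)\eta_{k_*}\e-C'\e^2\ge c\e,\qquad c:=\min\{c_0,\vartheta\eta_*/\varkappa\}.
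\]
The measure of this subset of $B_{1/2}$ is bounded below by a dimensional constant. Above it, the points with $0<\tilde g_{k_*}(x)-x_N<c\e$ belong to $E_{k_*}\setminus E_{k_*-1}$. At these points the integrand is at least $2c_0(\tilde g_{k_*}(x)-x_N)/\e$, by the last assertion of Lemma \ref{lem:graph}. Integration completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unstable}]
Let $\mathcal O_j$ be the interior of the set of those $\om\in\mathcal D$ for which there is $h<1/j$ with
\begin{equation}\label{drop}
\cJ_h(\om)-\cJ_h(\cT_h^k\om)\ge2c_*\Per(\om)\qquad\text{for all }k\ge|\log h|^2 .
\end{equation}

{\it Step 1.} We show that $\mathcal O_j$ is dense for a suitable $c_*$. Fix $\om\in\mathcal D$ and an integer $l\ge1$, and put $M=2l$. Take the time step $\e^8$ and dilate by $1/\e$, so that the time step becomes $\e^4$.

Choose a maximal set of points on $\p(\om/\e)$ with mutual distances at least $10$. It has at least $c_N\e^{-n}\Per(\om)$ elements, where $c_N>0$ depends only on $N$. At each of these points take coordinates in which the tangent plane is $\{x_N=0\}$. The corresponding cylinders $Z_3$ are disjoint. In each of them, $\om/\e$ is the subgraph of a function $f$ with $\|f\|_{\sigma,3}\le C_\sigma\e$ for all $\sigma$.

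Take $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and replace $f$ by $f+\e^{M+1}\eta\varphi$ in each cylinder. Undoing the dilation, we obtain a domain $\om'$. Its $C^l$ distance from $\om$ is $O(\e^{M+2-2l})=O(\e^2)$.

Let $\om''$ be any domain sufficiently close to $\om'$. Lemma \ref{lem:growth}, with $f_0=\eta f$, applies to $\om''/\e$ in each cylinder, with the same $k_*$. By Lemma \ref{lem:energy}(i) and scaling, $\cJ_{\e^8}$ decreases along the iterates of $\om''$ by at least $c_1c_N\Per(\om)$ in step $k_*$, and it never increases. For small $\e$ we have $k_*\le|\log\e^8|^2$ and $\Per(\om'')\le2\Per(\om)$. Hence \eqref{drop} holds for $\om''$ with $c_*=c_1c_N/4$, and so $\om'\in\mathcal O_j$.

{\it Step 2.} By Baire's theorem, $\bigcap_j\mathcal O_j$ is a dense $G_\delta$ set. For $\om_0$ in this set, \eqref{drop} holds along a sequence $h_j\to0$. By Lemma \ref{lem:energy}(ii), $\cJ_{h_j}(\om_0)\to0$. This gives the first assertion after finitely many $j$ are discarded. For $t>0$ we have $\lfloor t/h_j\rfloor\ge|\log h_j|^2$ for large $j$. Thus $\limsup\cJ_{h_j}(\om^{h_j}(t))<0$, and Lemma \ref{lem:energy}(ii) excludes strictly convergent subsequences.
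\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:kernels}}

Let $G_{N,\lambda}$ be the fundamental solution of \eqref{pde}. For fixed $t$ and bounded $\lambda$, all its spatial derivatives are $O(e^{-c|\bx|^{4/3}})$ by \cite[Theorem 2.2]{IKMS}. Also $\p_\lambda G_{N,\lambda}=t\Delta G_{N,\lambda}$. So \eqref{old} and \eqref{new} define kernels in our sense, and so does \eqref{gauss}. We use that $\hat p^\mu(\xi)$ is proportional to $\int_\R\hat K^\mu(\xi,\tau)\,d\tau$.

Set $\Phi(y)=\int_\R e^{-(y+\tau^2)^2}d\tau\big/\int_\R e^{-\tau^4}d\tau$. Integrating $\p_\tau(\tau e^{-(y+\tau^2)^2})$ over $\R$ gives
\[
\Phi''+2y\Phi'+\Phi=0,\qquad\Phi(0)=1,\quad\Phi'(0)=-b .
\]
Hence the values $\Phi^{(j)}(0)$ for $j=0,\dots,6$ are $1,\,-b,\,-1,\,3b,\,5,\,-21b,\,-45$.

{\it Step 1.} Consider \eqref{old}. Put $(c_1,c_2,c_3)=(3,-3,1)$ and $Y=|\xi|^2+\mu/2$. We have $\sum c_j/j=11/6$, $\sum c_jj=0$ and $\sum c_jj^3=6$. So $\hat p^\mu$ is proportional to
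\[
\sum_{j=1}^3\frac{c_j}je^{(ja_0)^4\mu^2/4}\Phi((ja_0)^2Y)=\frac{11}6\Bigl(1+\frac{\mu^2}2-Y^2\Bigr)+O((|\xi|^2+|\mu|)^3).
\]
This gives (K2) with $\nu=2$, and $I'(0)>0$. The inequality $I(r)>0$ for $r>0$ is \cite[Lemma 4.8]{IKMS}. Finally, $\hat K^\mu=e^{-81v}+3(e^{-v}-e^{-16v})$ with $v=a_0^4(|\bxi|^4+\mu|\bxi|^2)\ge-a_0^4\mu^2/4$. This is positive for $v\ge0$ and for $v$ near $0$.

{\it Step 2.} For kernels of the form \eqref{profile},
\[
\hat p^\mu(\xi)=\frac{\Sigma(a^2Y)}{\Sigma(a^2\mu/2)},
\]
where $\Sigma(y)$ is any positive multiple of $\int_\R\omega(y+\tau^2)\,d\tau$. Suppose that $\Sigma(0)>0$, $\Sigma'(0)=0$ and $a^4\Sigma''(0)=-2\Sigma(0)$. Then (K2) holds with $\nu=2$. It holds with $\nu=4$ if in addition $\Sigma'''(0)=0$. Condition (K3) holds if $\Sigma$ is positive and strictly decreasing on $[0,\infty)$.

For \eqref{gauss} we can take $\Sigma(y)=\rho^2e^{-y}-e^{-\rho^2y}$, which has these properties with $\nu=2$. Moreover, $I(r)$ is a positive multiple of $\rho\Psi(r)-\Psi(r/\rho)$, where $\Psi(r)=\int_0^re^{-z^2/(4a^2)}dz$. This gives (K1).

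{\it Step 3.} For \eqref{new} we have $\omega(v)=\{5-\frac b2(15\p_v+\p_v^3)\}e^{-v^2}$. So we can take $\Sigma=5\Phi-\frac b2(15\Phi'+\Phi''')$, and then
\[
\Sigma(0)=5+6b^2,\quad\Sigma'(0)=0,\quad\Sigma''(0)=-5-12b^2,\quad\Sigma'''(0)=0 .
\]
This proves (K2) with $\nu=4$.

Let $y\ge0$ and $w=-\Phi'$. The integral formula for $\Phi$ gives $w>2y\Phi$, and the differential equation gives $w'=\Phi-2yw$ and $w''=-3w-2yw'$. Hence $(w/\Phi)'=1+(w/\Phi)(w/\Phi-2y)>0$. So $w\ge b\Phi$, that is, $bw'\le(1-2by)w$. Since $\Sigma=5\Phi+b(6w-yw')$, we obtain for $y>0$
\[
\Sigma'=(3by-5)w+b(5+2y^2)w'\le-y(7b-2y+4by^2)w<0,
\]
because $28b^2>1$. Also $\Sigma>0$, since $\omega>0$ on $[0,\infty)$. This proves (K3) and $I'(0)>0$.

Finally,
\[
I(r)=\frac1{5\pi}\int_0^\infty\frac{\omega(\tau^2)}\tau\sin\frac{r\tau}a\,d\tau .
\]
The function $\omega(\tau^2)/\tau$ decreases strictly to $0$, because $81b^2<400$ and
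\[
\omega(v)-2v\omega'(v)=(5-9bv+20v^2+16bv^3+16bv^5)e^{-v^2}>0\qquad(v\ge0).
\]
Pairing consecutive half-periods of the sine shows that $I(r)>0$ for $r>0$. \qed

\section{Proof of Theorem \ref{thm:lin}}

{\it Step 1.} We first prove the smoothing estimate
\begin{equation}\label{smooth}
\|P^ku\|_\sigma\le C\ell_k^{\sigma'-\sigma}\|u\|_{\sigma'}\qquad(0\le\sigma'\le\sigma,\ 0<kh\le1).
\end{equation}
Bounds of this kind for convolution powers are classical; see Thom\'ee \cite{Th}. Put $\psi_k(\xi)=\hat p(k^{-1/4}\xi)^k$. By (K2), (K3) and the decay of $\hat p$,
\[
|\hat p(\xi)|\le(1+c|\xi|^4)^{-1},\qquad|\nabla^j\hat p(\xi)|\le C_j|\xi|^{\max\{4-j,0\}}\quad(j\ge1).
\]
So each derivative of $k\hat p(k^{-1/4}\xi)$ of positive order is $O((1+|\xi|)^3)$, uniformly in $k$. For $k\ge2\max\{j,l\}$ it follows that
\[
|\nabla^j\psi_k|\le C_j(1+|\xi|)^{3j}\Bigl(1+\frac{c|\xi|^4}k\Bigr)^{-k/2}\le C_j(1+|\xi|)^{3j}\Bigl(1+\frac{c|\xi|^4}{2l}\Bigr)^{-l}.
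\]
Hence $\{\psi_k\}$ is bounded in the Schwartz class. That is, $P^k$ is the convolution with $\ell_k^{-n}\Psi_k(\cdot/\ell_k)$ for a bounded family $\{\Psi_k\}$ of Schwartz functions. This gives \eqref{smooth} for $\sigma=\sigma'$. For integer $\sigma>\sigma'$, we place $\lfloor\sigma'\rfloor$ derivatives on $u$ and use that the derivatives of $\Psi_k$ have mean zero. The other cases follow from \eqref{H1}.

{\it Step 2.} Let $\sigma>4$ be a non-integer and $lh\le1$. We show that
\begin{equation}\label{maxreg}
\Bigl\|h\sum_{i=0}^lP^ir_i\Bigr\|_\sigma\le C\max_i|r_i|_\sigma .
\end{equation}
We may assume that the maximum is $1$. The term $i=0$ is bounded by the definition of $|\cdot|_\sigma$. Write $\sigma=j+\theta$ with $j$ an integer and $0<\theta<1$. For $i\ge1$, \eqref{smooth} gives $\|P^ir_i\|_j\le C\ell_i^{\theta-4}$ and $\|P^ir_i\|_{j+1}\le C\ell_i^{\theta-5}$. So the rest of the sum is bounded in $C^j$. At two points at distance $d$, its $j$-th derivatives differ by at most
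\[
Ch\sum_{\ell_i\le d}\ell_i^{\theta-4}+Cdh\sum_{\ell_i>d}\ell_i^{\theta-5}\le Cd^\theta .
\]

{\it Step 3.} We have $u_m=P^{m-k_0}u_{k_0}+v$, where $v=h\sum_{k=k_0}^{m-1}P^{m-1-k}R_k$. The first term is controlled by \eqref{smooth}. For its $C^s$ norm we take $\sigma'=s$ if $m\le2k_0$, and $\sigma'=\beta_0$ otherwise.

To estimate $v$, assume that $Y_k^\beta(R_k)\le1$ for all $k$. If $\beta>4$, then $\|v\|_\beta\le C$ by \eqref{maxreg}. If $\beta<4$, then \eqref{smooth} and \eqref{H1} give
\[
\|v\|_{\beta_0}\le Ch\sum_{k=1}^{m-2}\ell_{m-1-k}^{-\beta_0}\ell_k^{\beta-4}+C\e^{4-\beta_0}\ell_{m-1}^{\beta-4}\le C\ell_m^{\beta-\beta_0}.
\]
In $C^s$, the terms with $k\ge m/4$ contribute at most $C\ell_m^{\beta-s}$, by \eqref{maxreg}. For the other terms we have $m-1-k\ge m/4$. Since $0\le\beta_1-\beta<4$, their contribution is by \eqref{smooth} at most
\[
C\ell_m^{\beta_1-4-s}\,h\sum_{k=1}^m\ell_k^{\beta-\beta_1}\le C\ell_m^{\beta-s}.
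\]
Thus $X_m^\beta(v)\le C$. \qed

\end{document}
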